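\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Rbb}{{\mathbb R}}

\begin{document}

\title{The degree of horospherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By a Fano variety we mean a normal complex projective variety $X$, of dimension $d\geq1$, on which $-K_X$ is an ample Cartier divisor. Its degree is the intersection number $(-K_X)^d$.

For smooth toric Fano varieties of Picard number $\rho>1$, O.~Debarre proved that the degree is at most $d!\,d^{d\rho}$ \cite{De03}. B.~Pasquier then considered horospherical varieties. These are the normal varieties on which a connected reductive group acts with an open orbit whose stabilizers contain maximal unipotent subgroups. The open orbit is a torus bundle over a flag variety, and the dimension $n$ of the torus is called the rank. For a locally factorial horospherical Fano variety, he obtained \cite[Th.~0.1]{Pa08}
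\begin{equation}\label{pasquier}
(-K_X)^d\leq d!\,d^{d\rho+n}\ \text{ if }\rho>1,\qquad
(-K_X)^d\leq d!\,(d+1)^{d+n}\ \text{ if }\rho=1.
\end{equation}

The purpose of this note is to give a short proof of (\ref{pasquier}). The proof also removes $n$ from the exponents, so that Debarre's toric bound holds unchanged.

\medskip
In Section~1 we recall the general facts we need about divisors on horospherical varieties. In Section~2 we restate them in terms of $n+\rho$ affine functions, one for each prime divisor stable under a Borel subgroup. In Section~3 we bound these functions and deduce the following result.

\begin{teo}\label{main}
Let $X$ be a locally factorial horospherical Fano variety with dimension $d$ and Picard number $\rho$. Then
$$(-K_X)^d\leq d!\,d^{d\rho}\ \text{ if }\rho>1,\qquad
(-K_X)^d\leq d!\,(d+1)^{d}\ \text{ if }\rho=1.$$
In particular, (\ref{pasquier}) holds.
\end{teo}

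Two ideas come from the earlier proofs. The first is Debarre's, and is used in \cite[Lem.~4.10]{Pa08}: one sorts the values of the affine functions at a vertex of the moment polytope, and bounds each in terms of the smaller ones by expanding a sum of generators in a cone of the fan. The second is the factor-by-factor estimate of Weyl's dimension formula \cite[Lem.~4.11]{Pa08}. The argument is simplified in three places.

\begin{itemize}
\item The earlier induction uses minimal non-faces, in the manner of V.~Batyrev's primitive relations \cite{Ba91}. It treats separately the case of a simplex and the colours that give no ray of the fan. We instead minimize a sum of $n+1$ of the affine functions, and carry the minimum through the induction. One argument then covers all divisors, all ranks and all Picard numbers.

\item The volume estimate through van der Corput's theorem \cite[Lem.~4.8]{Pa08} and the integral formula for the degree are replaced by counting the lattice points of a cube.

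\item An inequality on the coefficients of $-K_X$ is proved in \cite[Lem.~4.13]{Pa08} by reduction to a table of twenty pairs of Dynkin diagrams. A.~Caviedes Castro, M.~Pabiniak and S.~Sabatini reproved it with Hilbert polynomials and a version of the Kostant game \cite{CPS22}; see also S.~Monahan and M.~Satriano \cite[Prop.~5.1]{MS23}. Here it follows in a few lines from the fact that root strings are unbroken.
\end{itemize}

The theorems of \cite{Pa08} on the Picard number and on very ampleness are independent of (\ref{pasquier}), and we do not discuss them.

\section{Notation}

Let $G$ be a connected reductive group over $\Cbb$, with a Borel subgroup $B$ and a maximal torus $T\subset B$. We write $R^+$ for the positive roots, $S$ for the simple roots, $\check\beta$ for the coroot of a root $\beta$, and $V(\lambda)$ for the simple $G$-module of highest weight $\lambda$.

Let $X$ be a projective horospherical $G$-variety of dimension $d$ and rank $n$. The stabilizer of its open $B$-orbit is a parabolic subgroup $P\supset B$, which corresponds to a subset $I\subset S$. Let $R_I^+$ be the set of positive roots in the span of $I$, and let $\kappa$ be the sum of the roots in $R^+\setminus R_I^+$. We have
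$$\sharp(R^+\setminus R_I^+)=\dim G/P=d-n.$$
The weights of the $B$-eigenvectors in $\Cbb(X)$ form a lattice $M$ of rank $n$, whose dual we denote by $N$. The eigenvector $f_\chi$ of weight $\chi\in M$ is unique up to a scalar. The weight $\kappa$ and the elements of $M$ are characters of $P$, so they vanish on $\check\alpha$ for $\alpha\in I$.

Let $\Delta$ be the finite set of $B$-stable prime divisors of $X$. It consists of the $G$-stable prime divisors and of the colours $D_\alpha$, one for each $\alpha\in S\setminus I$. Define $\sigma:\Delta\to N$ by
$$\operatorname{div}f_\chi=\sum_{D\in\Delta}\langle\chi,\sigma(D)\rangle D.$$
Then $\sigma(D_\alpha)$ is the restriction of $\check\alpha$ to $M$. For a closed $G$-orbit $Y$, let $\Delta_Y$ be the set of those $D\in\Delta$ that contain $Y$.

We use four standard results on spherical varieties, stated here in the horospherical case. A general reference for this section is \cite{Ti11}.

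\begin{enumerate}
\item[(A)] \emph{The fan is complete} \cite{Kn91}. As $Y$ runs over the closed orbits, the cones generated by the sets $\sigma(\Delta_Y)$ have dimension $n$ and cover $N_\Rbb$.

\item[(B)] \emph{The class group} \cite{Br89}. The map $\chi\mapsto\operatorname{div}f_\chi$ gives an exact sequence
$$0\to M\to\Zbb^\Delta\to\operatorname{Cl}(X)\to0.$$

\item[(C)] \emph{Cartier and ample divisors} \cite[Prop.~3.1, Th.~3.3]{Br89}. If $\sum_{D\in\Delta}m_DD$ is Cartier, then for each closed orbit $Y$ there is $\chi_Y\in M$ with $\langle\chi_Y,\sigma(D)\rangle=m_D$ for all $D\in\Delta_Y$. If the divisor is also ample, then $\langle\chi_Y,\sigma(D)\rangle<m_D$ for all $D\in\Delta\setminus\Delta_Y$.

\item[(D)] \emph{The anticanonical divisor} (\cite[\S4]{Br97}, \cite[3.6]{Lu97}; see also \cite{GH15}). The anticanonical sheaf has a $B$-eigensection $s$ of weight $\kappa$ with divisor $\sum_{D\in\Delta}a_DD$, where $a_D=1$ if $D$ is $G$-stable, and $a_{D_\alpha}=\langle\kappa,\check\alpha\rangle$.
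\end{enumerate}

\section{Locally factorial Fano embeddings}

From now on $X$ is Fano and locally factorial, so every Weil divisor is Cartier. By (B), we have $\sharp\Delta=n+\rho$. For $D\in\Delta$, define an affine function on $M_\Rbb$ by
$$\ell_D(x)=a_D+\langle x,\sigma(D)\rangle,$$
and put
$$\Pi=\{x\in M_\Rbb\mid \ell_D(x)\geq0\text{ for all }D\in\Delta\}.$$
The translate $\kappa+\Pi$ is the moment polytope of $-K_X$. The next lemma is the usual dictionary (compare \cite[Prop.~4.4]{Pa08}).

\begin{lem}\label{dict}
(i) For each closed orbit $Y$, the family $(\sigma(D))_{D\in\Delta_Y}$ is a basis of $N$. In particular, $\sharp\Delta_Y=n$.

(ii) For each closed orbit $Y$, there is $v_Y\in\Pi$ with $\ell_D(v_Y)=0$ for $D\in\Delta_Y$ and $\ell_D(v_Y)\geq1$ for $D\notin\Delta_Y$.

(iii) Let $g$ be an affine function on $M_\Rbb$ whose linear part lies in $N$. There are a closed orbit $Y$ and integers $c_D\geq0$ such that
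$$g=g(v_Y)+\sum_{D\in\Delta_Y}c_D\,\ell_D.$$
In particular, $\min_\Pi g=g(v_Y)$.
\end{lem}

\begin{proof}
(i) The map $M\to\Zbb^{\Delta_Y}$ given by the $\sigma(D)$ is injective by (A). It is surjective by (C), because each $D\in\Delta_Y$ is Cartier.

(ii) Apply (C) to $\sum a_DD$ and take $v_Y=-\chi_Y$. The values $\ell_D(v_Y)$ are integers.

(iii) By (A) and (i), the linear part of $g$ equals $\sum_{D\in\Delta_Y}c_D\sigma(D)$ for some $Y$ and some integers $c_D\geq0$. Thus $g-\sum c_D\ell_D$ is constant, and we evaluate it at $v_Y$.
\end{proof}

The values $\ell_D(0)=a_D$ are controlled by the dimension.

\begin{lem}\label{roots}
Every $a_D$ is at least $1$, and $\sum_{D\in\Delta}(a_D-1)\leq d-n$. Hence the sum of the $a_D$ over any $n+1$ distinct elements of $\Delta$ is at most $d+1$.
\end{lem}

\begin{proof}
Only the colours matter. Fix $\alpha\in S\setminus I$, and put $q_\beta=-\langle\beta,\check\alpha\rangle\geq0$ for $\beta\in R_I^+$. The sum of all the positive roots takes the value $2$ on $\check\alpha$, so
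$$a_{D_\alpha}-1=1+\sum_{\beta\in R_I^+}q_\beta.$$
The reflection in $\alpha$ sends $\beta$ to $\beta+q_\beta\alpha$, and root strings are unbroken \cite[9.4]{Hu72}. Therefore
$$\alpha\qquad\text{and}\qquad\beta+t\alpha\quad(\beta\in R_I^+,\ 1\leq t\leq q_\beta)$$
are $a_{D_\alpha}-1$ distinct roots. In each of them, $\alpha$ is the only simple root outside $I$ that occurs. As $\alpha$ varies, we thus obtain disjoint subsets of $R^+\setminus R_I^+$, a set with $d-n$ elements.
\end{proof}

\section{Bounding the degree}

Put $b=\max(d+1,\,d^\rho)$.

\begin{prop}\label{width}
For every $D\in\Delta$, we have $\ell_D\leq b$ on $\Pi$.
\end{prop}

\begin{proof}
By Lemma~\ref{dict}(iii) applied to $-\ell_D$, it suffices to prove this at the points $v_Y$. Fix $Y$. The $\ell_D$ with $D\in\Delta_Y$ vanish at $v_Y$. Number the other divisors $D_1,\dots,D_\rho$ so that the values $b_j=\ell_{D_j}(v_Y)$ satisfy $1\leq b_1\leq\dots\leq b_\rho$, and put
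$$g_j=\ell_{D_j}+\sum_{D\in\Delta_Y}\ell_D,\qquad \delta_j=\min_\Pi g_j.$$
We show by induction on $j$ that
\begin{equation}\label{claim}
b_j\leq d^{j-1}\delta_j\qquad\text{and}\qquad b_j\leq b.
\end{equation}

Lemma~\ref{dict}(iii) gives a closed orbit $Z$ and integers $c_D\geq0$ such that
$$g_j=\delta_j+\sum_{D\in\Delta_Z}c_D\,\ell_D,\qquad \delta_j=g_j(v_Z).$$
Write $c_i=c_{D_i}$ if $D_i\in\Delta_Z$, and $c_i=0$ otherwise. Evaluate this identity at $v_Y$, and then at $0$ using Lemma~\ref{roots}:
\begin{equation}\label{two}
b_j=\delta_j+\sum_{i=1}^\rho c_ib_i,\qquad\qquad
\delta_j+\sum_{i=1}^\rho c_i\leq g_j(0)\leq d+1.
\end{equation}
If all the $c_i$ are zero, then $b_j=\delta_j\leq d+1$, and (\ref{claim}) holds. Otherwise, consider any $i$ with $c_i>0$, so that $D_i\in\Delta_Z$.

\begin{itemize}
\item By Lemma~\ref{dict}(ii), each of the $n+1$ elements of $\Delta_Y\cup\{D_j\}$ contributes at least $1$ to $\delta_j=g_j(v_Z)$, unless it is one of the $n$ elements of $\Delta_Z$. So $\delta_j\geq1$, and (\ref{two}) gives $b_i<b_j$. Hence $i<j$; in particular, this case does not occur for $j=1$.

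\item It follows that the element $D_i$ of $\Delta_Z$ lies outside $\Delta_Y\cup\{D_j\}$. The same count now gives $\delta_j\geq2$.

\item Since $\ell_{D_i}(v_Z)=0$, we have $\delta_i\leq g_i(v_Z)\leq g_j(v_Z)=\delta_j$. By induction, $b_i\leq d^{j-2}\delta_j$.
\end{itemize}

As $\delta_j\geq2$ and $\sum c_i\geq1$, the inequality in (\ref{two}) gives $\sum c_i\leq d-1$ and $\delta_j\leq d$. The equality in (\ref{two}) then gives
\[
b_j\leq\delta_j+(d-1)\,d^{j-2}\delta_j\leq d^{j-1}\delta_j\leq d^j\leq b.\qedhere
\]
\end{proof}

It remains to count sections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\geq1$. By (D), the $B$-eigenvectors of $H^0(X,-kK_X)$ are, up to scalars, the products $f_\chi s^k$ whose divisor $\sum_D k\,\ell_D(\chi/k)\,D$ is effective. Hence
$$H^0(X,-kK_X)\simeq\bigoplus_{\chi\in M\cap k\Pi}V(k\kappa+\chi).$$
For $\chi\in M\cap k\Pi$, the integers $k\,\ell_D(\chi/k)$ lie in $[0,kb]$ by Proposition~\ref{width}. Fix a closed orbit $Y$. By Lemma~\ref{dict}(i), the $n$ such integers with $D\in\Delta_Y$ determine $\chi$. So there are at most $(kb+1)^n$ summands.

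Let $\lambda=k\kappa+\chi$ be the highest weight of one of them. Then $\langle\lambda,\check\alpha\rangle=0$ for $\alpha\in I$, and $\langle\lambda,\check\alpha\rangle=k\,\ell_{D_\alpha}(\chi/k)\leq kb$ for $\alpha\in S\setminus I$. Each positive coroot $\check\beta$ is a sum of $\operatorname{ht}\check\beta$ simple coroots, so Weyl's dimension formula \cite[24.3]{Hu72} gives
$$\dim V(\lambda)=\prod_{\beta\in R^+\setminus R_I^+}
\Bigl(1+\frac{\langle\lambda,\check\beta\rangle}{\operatorname{ht}\check\beta}\Bigr)\leq(kb+1)^{d-n}.$$

Thus $\dim H^0(X,-kK_X)\leq(kb+1)^d$. Since $-K_X$ is ample, asymptotic Riemann--Roch yields
$$(-K_X)^d=\lim_{k\to\infty}\frac{d!}{k^d}\dim H^0(X,-kK_X)\leq d!\,b^d.$$
If $\rho=1$, then $b=d+1$. If $\rho>1$, then $X$ is not a curve, so $d^\rho\geq d^2\geq d+1$ and $b=d^\rho$.
\end{proof}

\end{document}
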